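# Constraining Dimension-Six Lorentz-Violating Electron–Nucleon Interactions with Nuclear Vacuum Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inside a light nucleus, the polarized electron vacuum outweighs the atomic electrons by several orders of magnitude. This work uses it to turn nuclear-spin comagnetometers into probes of dimension-six Lorentz-violating electron–nucleon couplings. The Earth's orbital velocity makes P-odd, T-odd components of the rank-4 coupling visible as a quadrupole splitting of $^{21}$Ne, which we evaluate analytically in a deformed-oscillator model. Two combinations previously limited to $3.2\times10^{-31}\,(\mathrm{eV})^{-2}$ are now bounded at $5\times10^{-36}$ and $2\times10^{-35}\,(\mathrm{eV})^{-2}$. The $^{199}$Hg electric dipole moment improves three more by factors of 18 to 40. Components with no earlier bound are limited at levels down to $10^{-40}\,(\mathrm{eV})^{-2}$ with neon and about $10^{-44}\,(\mathrm{eV})^{-2}$ with helium.

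## 1. Introduction

The Standard-Model Extension (SME) [1] contains Lorentz-violating (LV) four-fermion operators of dimension six [2]. Araujo, Blin, Sampaio and Ferreira [3] classified the electron–nucleon ($e$–$N$) operators of this kind and constrained them with electric dipole moment (EDM) data. They quoted $1.6\times10^{-33}\,(\mathrm{eV})^{-2}$ for one component of the rank-1 tensor $k_{VP}$. For three combinations each of the rank-3 and rank-4 tensors, $k_{AT}$ and $k_{TT}$, they quoted $3.2\times10^{-31}\,(\mathrm{eV})^{-2}$. We know of no later limits on these coefficients.

Nuclear-spin comparisons are very sensitive to LV energy shifts [4–6], and the motion of the laboratory extends their reach to further components [7]. Flambaum and Romalis [8] bounded photon-sector coefficients through the Coulomb field inside the deformed $^{21}$Ne nucleus. Noordmans [9] suggested using nuclear forces to reach LV operators that leave free nucleons unaffected. It is also well known that a fermion loop converts a Lorentz-invariant tensor interaction into a dipole operator [10].

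In this work, we combine these ideas and apply them to the $e$–$N$ couplings. Five of the six bounds on $k_{AT}$ and $k_{TT}$ are improved, two of them by more than four orders of magnitude.

## 2. Tensor couplings and the mercury EDM

We use the Dirac matrices and coefficients of Ref. [3], with equal couplings for protons and neutrons, and set $\hbar=c=1$ and $e^2=4\pi\alpha$. For a nucleon or electron field $f$, define

$$
P_f^i=\bar f\sigma^{0i}f,\qquad M_f^i=\tfrac12\epsilon_{ijk}\bar f\sigma^{jk}f,\qquad S^i=\bar N\gamma^i\gamma_5N .
$$

The couplings of interest are

$$
\mathcal L=A_{ij}S^iP_e^j+K_{ij}M_N^iP_e^j+K'_{ij}P_N^iM_e^j+G_{ij}P_N^iP_e^j+G'_{ij}M_N^iM_e^j . \tag{1}
$$

The last four terms contain all 36 components of $k_{TT}$. The first three terms are P-odd and T-odd, with

$$
A_{ij}=(k_{AT})_{i0j}-(k_{AT})_{ij0},\qquad K_{ij}=\epsilon_{kli}\left[(k_{TT})_{kl0j}-(k_{TT})_{klj0}\right].
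$$

Reference [3] bounds one index ordering at a time, so $A_{ij}$ and $K_{ij}$ compare directly with its $(k_{AT})_{i0j}$ and $(K_{TT})_{0ji}$. For nonrelativistic nucleons with two-component field $\varphi$,

$$
\mathbf M_N=\mathbf S=\varphi^\dagger\boldsymbol\sigma\varphi,\qquad 
\mathbf P_N=\frac{1}{2m_N}\left[\nabla(\varphi^\dagger\varphi)-2\,\mathrm{Re}\,\varphi^\dagger(\mathbf p\times\boldsymbol\sigma)\varphi\right]. \tag{2}
$$

Capital indices refer to the Sun-centered frame, with $Z$ along the Earth's axis. A sidereal average retains only the axially symmetric part of a tensor,

$$
K_{IJ}=K_0\,\delta_{IJ}+K_1\,\epsilon_{IJZ}+K_2\,\delta_{IZ}\delta_{JZ}, \tag{3}
$$

and likewise for $A$. At colatitude $\chi$, the three combinations of Ref. [3] are, up to signs, $\frac12K_2\sin2\chi$, $2K_1\sin\chi$ and $K_0+K_2\cos^2\chi$.

The $A$ and $K$ terms need a nuclear spin. The earlier bounds combine thallium matrix elements with the ThO measurement [11], but both nuclei of $^{232}$Th$^{16}$O are spinless, so that experiment has no first-order sensitivity to these terms. We nevertheless take the earlier numbers at face value in all comparisons.

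A suitable system is $^{199}$Hg. Writing the spin density as $\langle\boldsymbol\sigma\rangle\rho(r)$, as in Ref. [12], Eq. (1) gives the electron hamiltonian

$$
H=-i(A+K)_{ij}\langle\sigma^i\rangle\gamma^j\rho(r).
$$

The Lorentz-invariant interaction $H_T=i\sqrt2\,G_FC_T\,\boldsymbol\gamma\cdot\langle\boldsymbol\sigma\rangle\rho(r)$ [12] induces the atomic EDM $\mathbf d=\mathcal R\,C_T\langle\boldsymbol\sigma\rangle$. The average of calculations adopted in Ref. [13] is $\mathcal R=-4.89\times10^{-20}\,e\,$cm.

In a $^1S_0$ state, the second-order matrix element of $i\gamma^j\rho$ with the dipole operator $D^k$ is proportional to $\delta_{jk}$. The same constant therefore applies to the anisotropic coupling. For electric and magnetic fields along $\hat{\mathbf e}$, the measured EDM is

$$
|d|=\frac{|\mathcal R\langle\sigma\rangle|}{\sqrt2\,G_F}\,\left|\hat e_i(A+K)_{ij}\hat e_j\right| .
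$$

We take $\langle\sigma\rangle=-1/3$ [12], in agreement with the shell model [14]. The limit $|d|<7.4\times10^{-30}\,e\,$cm at 95% confidence [13] was obtained with vertical fields at $\chi=42.3^\circ$. It gives

$$
|K_0+K_2\cos^2\chi|,\quad |A_0+A_2\cos^2\chi|\;<\;7.5\times10^{-15}\ \mathrm{GeV}^{-2}. \tag{4}
$$

For traceless $A$ one has $A_0=-A_2/3$, so that $\frac12|A_2|<1.8\times10^{-14}\ \mathrm{GeV}^{-2}$.

## 3. Vacuum polarization inside the nucleus

The electron bilinears in Eq. (1) also receive a contribution from the Dirac sea. For electron mass $m$ and charge $-e$,

$$
\langle\bar\psi\sigma^{\mu\nu}\psi\rangle=-i\,\mathrm{tr}\,\langle x|\,\sigma^{\mu\nu}(i\gamma\!\cdot\! D+m)\left(-D^2-m^2+\tfrac e2\sigma^{\alpha\beta}F_{\alpha\beta}\right)^{-1}|x\rangle .
$$

The $\gamma\cdot D$ term has an odd number of Dirac matrices and drops out. So does the term without $\sigma^{\alpha\beta}F_{\alpha\beta}$, because $\mathrm{tr}\,\sigma^{\mu\nu}=0$. At first order in the field we use $\mathrm{tr}(\sigma^{\mu\nu}\sigma^{\alpha\beta})F_{\alpha\beta}=8F^{\mu\nu}$ and the scalar one-loop integral $iL/16\pi^2$. For a static Fourier component of momentum $q$, the result is $-emLF^{\mu\nu}/4\pi^2$, that is,

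$$
\mathbf P_e=\zeta\,e\mathbf E,\qquad \mathbf M_e=\zeta\,e\mathbf B,\qquad 
\zeta=\frac{mL}{4\pi^2},\qquad L=\int_0^1\!dx\,\ln\frac{\Lambda^2}{m^2+x(1-x)q^2}. \tag{5}
$$

Higher orders in the nuclear field are of relative size $(10\alpha)^2$ in neon.

The subtraction scale $\Lambda$ is tied to the dimension-five operator $(\bar N\sigma^{\alpha\beta}N)F^{\mu\nu}$, which has its own SME coefficient. Following the usual one-sector-at-a-time practice, we set to zero the measurable LV coefficients of free nucleons and photons. These include the dipole coupling at $q=0$, which fixes $\Lambda=m$. Then $L\simeq2-\ln(q^2/m^2)$ for $q\gg m$, with no free parameter. The interaction of a nucleon with its own field only renormalizes the free-nucleon coefficients and is omitted.

The nuclear integrals below are dominated by $q\simeq0.1$–$0.2$ GeV, where $|L|$ runs from 8.6 to 9.9. We set $|L|=9$. Choosing $\Lambda=1$ GeV instead gives $L=5.2$–$6.6$, and a larger $\Lambda$ increases $L$. The effect vanishes only if the dimension-five coefficient is tuned to cancel it at nuclear momenta.

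At the surface of a neon nucleus $eE\simeq2\times10^{-4}\ \mathrm{GeV}^2$, so $|\mathbf P_e|\simeq2\times10^{-8}\ \mathrm{GeV}^3$. The density of atomic electrons there is only $3\times10^{-14}\ \mathrm{GeV}^3$, and we neglect it.

## 4. Quadrupole shift of $^{21}$Ne

Without an applied electric field, parity leaves only $G$ and $G'$ at first order. Their traces do not split the spin multiplet. Their antisymmetric parts multiply T-even vector operators, which vanish within the multiplet. By the Wigner–Eckart theorem, the splitting is fixed by

$$
W_E=\Big\langle I,I\Big|\int d^3r\left(P_N^zP_e^z-\tfrac13\mathbf P_N\cdot\mathbf P_e\right)\Big|I,I\Big\rangle
$$

and by the analogous element $W_M$ built from $\mathbf M_N$ and $\mathbf M_e$.

We describe $^{21}$Ne as a strongly coupled axial rotor [15] with $I=\Omega=3/2$. An intrinsic rank-2 moment is then multiplied by $[3\Omega^2-I(I+1)]/[(I+1)(2I+3)]=1/5$.

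The intrinsic state is a Slater determinant of deformed-oscillator orbitals. Four nucleons fill each of the orbitals $(n_xn_yn_z)=(000)$, $(100)$, $(010)$, $(001)$ and $(002)$. The last neutron occupies $[(101)+i(011)]/\sqrt2$ with spin up. The oscillator lengths are

$$
\ell_\perp^2=2.70\ \mathrm{fm}^2,\qquad \ell_z^2=\tfrac32\ell_\perp^2 .
$$

They give a quadrupole moment $(22\ell_z^2-14\ell_\perp^2)/5=10.3\ e\,\mathrm{fm}^2$ and a point-proton radius of 2.87 fm. These match the measured moment, quoted in Ref. [8], and the charge radius of 2.97 fm [16].

Let $s=q_z^2\ell_z^2/2$ and $t=q_\perp^2\ell_\perp^2/2$. In one dimension, for $n'\ge n$,

$$
|\langle n|e^{iq_zz}|n'\rangle|^2=e^{-s}\frac{n!}{n'!}\,s^{n'-n}\left[L_n^{n'-n}(s)\right]^2 .
$$

The form factors of the five core orbitals together and of the valence orbital are $e^{-(s+t)/2}$ times

$$
f_c=5-3s+\tfrac12s^2-t,\qquad f_v=(1-s)\left(1-\tfrac12t\right).
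$$

The exchange sums $\sum|\langle a|e^{i\mathbf q\cdot\mathbf r}|b\rangle|^2$, over core–core and valence–core orbital pairs, are $e^{-s-t}$ times

$$
\begin{aligned}
T_c&=5+3s^2-s^3+\tfrac14s^4+2st+s^2t+t^2,\\
T_v&=s\left(1-t+\tfrac12t^2\right)+\tfrac12t\left(1+s-s^2+\tfrac12s^3\right).
\end{aligned}
$$

Define the quadrupole weight $w=\hat q_z^2-\frac13$ and the average

$$
\int\!\frac{d^3q}{(2\pi)^3}\,e^{-s-t}h=\mathcal N\langle h\rangle,\qquad 
\mathcal N=\frac{1}{(2\pi)^{3/2}\ell_\perp^2\ell_z}=0.01169\ \mathrm{fm}^{-3}.
$$

We write

$$
W_{E,M}=\frac15\,\zeta\,\frac{e^2}{2m_N}\,\mathcal N\,X_{E,M}. \tag{6}
$$

The element $X_E$ has three parts.

1. The gradient term of Eq. (2), integrated by parts, gives $-\int n\,\partial_iE_j$, where $n$ is the nucleon density. Gauss's law gives $\partial_iE_j=e\,\hat q_i\hat q_j\rho_p$, where $\rho_p$ is the proton density. The direct contribution is therefore $-\langle(4f_c+f_v)\,2f_c\,w\rangle$.
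2. Proton exchange adds $2\langle T_cw\rangle$, which also removes the self-interactions.
3. The spin–orbit term of Eq. (2) vanishes for the spin-saturated core. For the valence neutron it equals $\nabla_\perp n_{001}/2m_N$, where $n_{001}$ is the density of the $(001)$ orbital, with form factor $(1-s)e^{-(s+t)/2}$. It contributes $\frac13\langle(1-s)\,2f_c\,(1-\hat q_z^2)\rangle$.

For $X_M$, a nucleon of magnetic moment $\mu$ produces the field $(e\mu/2m_N)[\boldsymbol\sigma-\hat{\mathbf q}(\hat{\mathbf q}\cdot\boldsymbol\sigma)]$. Direct terms vanish because the core carries neither spin nor current. Exchange terms involving the proton orbital current vanish in the spin trace. For the remaining exchange terms, the spin sum gives $-2\mu(\delta_{ij}-\hat q_i\hat q_j)$. Hence

$$
\begin{aligned}
X_E&=-8\langle f_c^2w\rangle-2\langle f_cf_vw\rangle+2\langle T_cw\rangle+\tfrac23\left\langle(1-s)f_c\left(\tfrac23-w\right)\right\rangle,\\
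X_M&=2(\mu_p+\mu_n)\langle T_cw\rangle+2\mu_n\langle T_vw\rangle .
\end{aligned}\tag{7}
$$

The integrals are elementary. Setting $s=u^2y^2$ and $t=u^2(1-y^2)$ gives $w=2y^2/(3-y^2)-\frac13$ and

$$
\langle s^at^bw\rangle=\frac{\Gamma(a+b+\frac32)}{\Gamma(\frac32)}\int_0^1dy\,y^{2a}(1-y^2)^b\,w .
$$

The moments $\int_0^1y^{2n}w\,dy$ equal $v_n-1/(6n+3)$, where $v_0=\sqrt3\ln(2+\sqrt3)-2$ and $v_{n+1}=3v_n-2/(2n+3)$. For $n=0,\dots,4$ they are

$$
-0.052295,\quad 0.065336,\quad 0.062675,\quad 0.054692,\quad 0.047675 .
$$

It follows that

$$
\begin{aligned}
\langle f_c^2w\rangle&=-1.138, & \langle f_cf_vw\rangle&=-0.185, & \langle T_cw\rangle&=0.103,\\
\langle T_vw\rangle&=0.021, & \langle(1-s)f_c\rangle&=\tfrac{35}{16}, & \langle(1-s)f_cw\rangle&=-0.395 .
\end{aligned}
$$

With $\mu_p=2.793$ and $\mu_n=-1.913$, we obtain

$$
X_E=9.47+0.21+1.24=10.9,\qquad X_M=0.10,\qquad |W_E|=1.1\times10^{-9}\ \mathrm{GeV}^3 . \tag{8}
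$$

Two checks are available. First, direct and exchange integrals must coincide for a contact force. Indeed $\langle f_c^2\rangle=\langle T_c\rangle=689/64$ and $\langle f_cf_v\rangle=\langle T_v\rangle=43/32$.

Second, the dominant direct term, $9.47\,\mathcal N=0.111\ \mathrm{fm}^{-3}$, can be estimated without orbitals. A uniform spheroid with the same radius and quadrupole moment has volume $V=187\ \mathrm{fm}^3$ and depolarization factor $N_z=0.228$. It gives $21\cdot10\,(\frac13-N_z)/V=0.119\ \mathrm{fm}^{-3}$. Thus $W_E$ is a collective quantity, fixed mainly by the measured size and deformation. The small value of $X_M$ results from cancellations, and we use only its smallness.

To allow for the choice of $\Lambda$, the nucleon size and the nuclear model, all neon bounds use about a third of the calculated value:

$$
|W_E|\to4\times10^{-10}\ \mathrm{GeV}^3 . \tag{9}
$$

## 5. Boost and sidereal analysis

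Let the laboratory have velocity $\boldsymbol\beta$ in the Sun-centered frame. To first order, the Sun-frame bilinears are $\mathbf P-\boldsymbol\beta\times\mathbf M$ and $\mathbf M+\boldsymbol\beta\times\mathbf P$ in terms of the laboratory ones. Substitution in Eq. (1) shows that, up to an antisymmetric part,

$$
G^{\rm lab}_{IJ}=G_{IJ}+\epsilon_{IKL}\,(K+K'^{\,T})_{KJ}\,\beta_L . \tag{10}
$$

The P-odd, T-odd coefficients therefore produce a P-even splitting. They also feed $G'$, whose effect is negligible by Eq. (8).

Take $K$ of the form (3), supplemented by the components $K_{ZX}$ and $K_{ZY}$. Then

$$
\begin{aligned}
G^{\rm lab}_{XZ}+G^{\rm lab}_{ZX}&=K_1\beta_X-K_2\beta_Y, & G^{\rm lab}_{YZ}+G^{\rm lab}_{ZY}&=K_1\beta_Y+K_2\beta_X,\\
G^{\rm lab}_{XY}+G^{\rm lab}_{YX}&=K_{ZX}\beta_X-K_{ZY}\beta_Y, & G^{\rm lab}_{XX}-G^{\rm lab}_{YY}&=-K_{ZX}\beta_Y-K_{ZY}\beta_X .
\end{aligned}\tag{11}
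$$

The first pair has norm $\beta_\perp(K_1^2+K_2^2)^{1/2}$ and the second has norm $\beta_\perp(K_{ZX}^2+K_{ZY}^2)^{1/2}$, where $\beta_\perp^2=\beta_X^2+\beta_Y^2$. The direction of the velocity drops out of these norms, so the dates of the measurement are not needed.

Smiciklas *et al.* [5] measured the same four combinations for the hamiltonian $-c_{ij}p_ip_j/m_N$. In the order of Eq. (11), and in units of $10^{-29}$, they found

$$
-2.8\pm3.4,\qquad 4.8\pm4.4,\qquad -1.2\pm1.4,\qquad 1.4\pm1.7 .
$$

They converted energies to $c_{ij}$ using $\langle p_z^2-p^2/3\rangle/m_N=-\frac43$ MeV. Undoing this conversion gives $W_E\,G^{\rm lab}=-(\frac43\ \mathrm{MeV})\,c$, independently of their nuclear model.

For each pair, we add 2.45 times the larger error to the norm of the central values, which gives at least 95% coverage. The resulting limits on the two energy norms are

$$
2.2\times10^{-31}\ \mathrm{GeV}\qquad\text{and}\qquad 8.0\times10^{-32}\ \mathrm{GeV}. \tag{12}
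$$

The published values average daily fits over three months, so $\boldsymbol\beta$ in Eq. (11) is a weighted mean. We take the daily weights to be common to the two members of a pair. In three months the orbital velocity turns by at most about $93^\circ$, and its magnitude exceeds $9.7\times10^{-5}$. Projecting on the middle of that arc and then on the equatorial plane gives, for any such weights,

$$
\beta_\perp\ge9.7\times10^{-5}\cos46.5^\circ\cos23.4^\circ>6\times10^{-5}.
$$

Equations (9), (11) and (12) now yield the main result:

$$
\boxed{\;\sqrt{K_1^2+K_2^2}<1\times10^{-17}\ \mathrm{GeV}^{-2},\qquad \sqrt{K_{ZX}^2+K_{ZY}^2}<4\times10^{-18}\ \mathrm{GeV}^{-2}.\;}\tag{13}
$$

Equations (4) and (13) bound all three combinations in Eq. (3) simultaneously. By Eq. (10), the limits (13) also hold for $K'^{\,T}$, which Ref. [3] set aside as suppressed. For $G$ no boost is needed, and Eqs. (9) and (12) apply directly.

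## 6. Couplings without an EDM piece

Vacuum polarization also reaches couplings that have no P-odd, T-odd part. The tensors $k_{AV}$, $k_{TV}$, $k_{ST}$ and $k_{VT}$ of Ref. [3] contain the terms $\kappa^V_iS^i\,\bar\psi\gamma^0\psi+\kappa^T_i\,n\,M_e^i$, with

$$
\kappa^V_i=(k_{AV})_{i0}+\epsilon_{ijk}(k_{TV})_{0jk},\qquad 
\kappa^T_i=\epsilon_{ijk}\left[(k_{ST})_{jk}+(k_{VT})_{0jk}\right].
$$

For $q\gg m$, the Uehling density [17] is

$$
\langle\bar\psi\gamma^0\psi\rangle=-\Pi\rho_p,\qquad \Pi=\frac{\alpha}{3\pi}\left[\ln\frac{q^2}{m^2}-\frac53\right].
$$

We model $^3$He as a symmetric Gaussian $S$ state whose spin is carried by the neutron. The charge radius of 1.97 fm [16] gives a mean-square pair separation $\bar r^2=3(1.97\ \mathrm{fm})^2$. The proton density at the neutron is then $C=2(3/2\pi\bar r^2)^{3/2}=0.017\ \mathrm{fm}^{-3}$, and the typical momentum is $q\simeq0.14$ GeV.

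Both terms act as $-\mathbf b\cdot\boldsymbol\sigma$. In the second, the angular average of the neutron's magnetic field supplies a factor $2/3$. The two contributions are

$$
\begin{aligned}
|\mathbf b|&=\Pi\,C\,|\boldsymbol\kappa^V|\simeq9\times10^{-7}\ \mathrm{GeV}^3\,|\boldsymbol\kappa^V|,\\
|\mathbf b|&=\frac23\,|\zeta\mu_n|\,\frac{e^2}{2m_N}\,C\,|\boldsymbol\kappa^T|\simeq9\times10^{-10}\ \mathrm{GeV}^3\,|\boldsymbol\kappa^T| .
\end{aligned}
$$

The K–$^3$He comagnetometer [6] found $b_X=(0.1\pm1.6)\times10^{-33}$ GeV and $b_Y=(2.5\pm1.6)\times10^{-33}$ GeV. The procedure used for Eq. (12) gives $b_\perp<6.4\times10^{-33}$ GeV. We again keep a third of each matrix element. Since $C$ depends on short-range correlations, these two limits are order-of-magnitude estimates.

All bounds are collected in Table 1. The mercury entries use only published matrix elements. The neon and helium entries depend on the subtraction condition of Sec. 3 and on the stated nuclear models, and their confidence level refers to the experimental errors alone.

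Two entries of Ref. [3] are not improved. The combination $A_{XY}-A_{YX}$ does not contribute to an EDM measured in parallel fields. It enters neon only through $W_M$, which is too uncertain to support a bound. The coefficient $(k_{VP})_0$ acts as $G_FC_S/\sqrt2$, where $C_S$ is the usual scalar–pseudoscalar coupling, and it produces no comagnetometer signal at this order. For that coefficient, the ThO limit $|C_S|<7.3\times10^{-10}$ [11] corresponds to $6\times10^{-33}\,(\mathrm{eV})^{-2}$, somewhat weaker than the value quoted in Ref. [3].

**Table 1.** Upper bounds on the magnitudes of Sun-frame coefficients, in $(\mathrm{eV})^{-2}$. In rows 1, 2 and 5 the earlier bounds carry a factor $\sin2\chi$ or $\sin\chi$. It is dropped here, which favors the earlier values.

| | Component | Ref. [3] | This work | System |
|---|---|---|---|---|
| 1 | $\frac14(K_{XX}+K_{YY}-2K_{ZZ})$ | $3.2\times10^{-31}$ | $5\times10^{-36}$ | $^{21}$Ne |
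| 2 | $K_{XY}-K_{YX}$ | $3.2\times10^{-31}$ | $2\times10^{-35}$ | $^{21}$Ne |
| 3 | $\frac12(K_{XX}+K_{YY})\sin^2\chi+K_{ZZ}\cos^2\chi$ | $3.2\times10^{-31}$ | $7.5\times10^{-33}$ | $^{199}$Hg |
| 4 | $\frac12(A_{XX}+A_{YY})\sin^2\chi+A_{ZZ}\cos^2\chi$ | $3.2\times10^{-31}$ | $7.5\times10^{-33}$ | $^{199}$Hg |
| 5 | $\frac14(A_{XX}+A_{YY}-2A_{ZZ})$, for traceless $A$ | $3.2\times10^{-31}$ | $1.8\times10^{-32}$ | $^{199}$Hg |
| 6 | $K_{ZX},\ K_{ZY},\ K'_{XZ},\ K'_{YZ}$ | – | $4\times10^{-36}$ | $^{21}$Ne |
| 7 | $\frac14(K'_{XX}+K'_{YY}-2K'_{ZZ})$ | – | $5\times10^{-36}$ | $^{21}$Ne |
| 8 | $K'_{XY}-K'_{YX}$ | – | $2\times10^{-35}$ | $^{21}$Ne |
| 9 | $G_{XZ}+G_{ZX},\ G_{YZ}+G_{ZY}$ | – | $6\times10^{-40}$ | $^{21}$Ne |
| 10 | $G_{XY}+G_{YX},\ G_{XX}-G_{YY}$ | – | $2\times10^{-40}$ | $^{21}$Ne |
| 11 | $\kappa^T_X,\ \kappa^T_Y$ | – | $\sim2\times10^{-41}$ | $^3$He |
| 12 | $\kappa^V_X,\ \kappa^V_Y$ | – | $\sim2\times10^{-44}$ | $^3$He |
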